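\documentclass[a4paper,english]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{facts}[theorem]{Facts}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\eps{\varepsilon}
\def\hull#1{\langle#1\rangle}

\title{Strong reflexivity, local minimality and\\ complete abelian groups without closed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a reflexive Polish abelian group $G$ such that neither $G$ nor its dual has a proper nonzero closed subgroup. Hence $G$ is strongly reflexive. It contains a weakly null sequence which does not converge. So a metrizable strongly reflexive group need not be nuclear, need not be a Schwartz group, and need not satisfy Glicksberg's theorem.

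A second Polish abelian group without proper nonzero closed subgroups is locally minimal. It satisfies the local open mapping theorem and is not locally compact, so the local analogue of Prodanov's theorem on totally minimal groups is false. We prove that this analogue is true for complete locally quasi-convex groups. We also characterize the locally compact abelian groups as the complete, locally minimal, strongly reflexive groups.

Keywords: strongly reflexive group, nuclear group, locally minimal group, open mapping theorem, topologically simple group, locally quasi-convex group

MSC 22A05, 22B05, 22D35, 43A40
\end{abstract}

\section{Introduction}

A Hausdorff topological group is {\em minimal} when its topology cannot be weakened to another Hausdorff group topology. It is {\em totally minimal} when all its Hausdorff quotients are minimal, that is, when it satisfies the open mapping theorem. Prodanov proved that complete totally minimal abelian groups are compact, and Prodanov and Stoyanov later showed that minimality is enough (see \cite{DPS}). {\em Local minimality}, due to Morris and Pestov \cite{MP}, requires minimality only among the topologies in which a prescribed set stays a neighborhood of zero. Its abelian theory was developed by Au\ss{}enhofer, Chasco, Dikranjan and Dom\'{\i}nguez \cite{LM1,LM2}. They showed that a complete locally quasi-convex locally minimal group is, modulo a compact subgroup, uniformly free from small subgroups \cite[Corollary 6.14]{LM2}.

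Every Banach space is locally minimal, so a local counterpart of Prodanov's theorem has to involve closed subgroups and quotients. Locally compact abelian (LCA) groups have two classical properties of this kind. They are {\em strongly reflexive}: Pontryagin duality holds for all closed subgroups and Hausdorff quotients of the group and of its dual. They also satisfy a local form of the open mapping theorem (Definition \ref{lomt}). We ask how much these properties say about a complete abelian group.

The study of strong reflexivity goes back to Brown, Higgins and Morris \cite{BHM}, and it led Banaszczyk to the class of nuclear groups \cite{Ban}. He proved that complete metrizable nuclear groups are strongly reflexive, and Au\ss{}enhofer \cite{Diss} extended this to \v Cech-complete ones. Conversely, a strongly reflexive Fr\'echet space is nuclear \cite{BB,Ban}. This raises the problem whether strongly reflexive groups, or at least the metrizable ones, must be nuclear; see \cite{CDM} for a survey of the subject. To our knowledge no counterexample was known. We give one in Section \ref{SR} (Theorem \ref{main}). It is a Polish group in which every nonzero element generates a dense subgroup, and its dual has the same property. It even fails Glicksberg's theorem on weakly compact sets, which holds in all nuclear groups and in all locally quasi-convex Schwartz groups.

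Groups satisfying the local open mapping theorem are studied in \cite{Quot}, where they are called locally $q$-minimal. In Section \ref{LM} we construct a Polish abelian group which satisfies this theorem, together with all its subgroups, and is not locally compact (Theorem \ref{simpleLM} and Corollary \ref{hered}). This group has no proper nonzero closed subgroups either.

The first example is locally quasi-convex and the second is locally minimal. Section \ref{LQC} shows that the two features cannot be combined. A complete locally quasi-convex group is locally compact as soon as all its Hausdorff quotients are locally minimal. It is also locally compact as soon as it is locally minimal and its closed subgroups are dually closed (Theorem \ref{charLCA}). The first assertion is the local version of Prodanov's theorem. The second extends to groups Banaszczyk's theorem that every infinite-dimensional Banach space has a closed subgroup which is not dually closed \cite{Ban}.

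Both examples are subgroups of the circle defined by Diophantine conditions. Polish groups of this general type are familiar from harmonic analysis \cite{HMP}, and Gabriyelyan \cite{Gab} studied the reflexivity of related groups. The completions of $\Z$ and $\Q$ in lacunary ring topologies \cite{Mut,Mar} are close relatives as well. Since the additive group of a topological field in which $\Z$ is dense has no proper nonzero closed subgroups, we claim no priority for the mere existence of complete groups with that property. Our contribution concerns their duality and local minimality. The principle behind our density proofs is to steer the head of an element by a multiplier that is harmless on its tail; it comes from Read's work on invariant subspaces \cite{Read}. Section \ref{LQC} combines Dvoretzky's theorem with Mazur's method of selecting basic sequences and with the embedding idea of \cite[\S 6]{LM2}.

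\section{Background}

\paragraph{Notation and terminology}
All groups are abelian and all topological groups are Hausdorff. We put $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $\T=\R/\Z$. The distance from $x\in\T$ to $0$ is $\|x\|$, and $\T_+=\{x\in\T:\|x\|\le 1/4\}$. We often use the elementary equivalence
\begin{equation}\label{arc}
x,2x,\dots,nx\in\T_+\quad\Longleftrightarrow\quad \|x\|\le 1/(4n).
\end{equation}
A {\em seminorm} on a group is a nonnegative, symmetric, subadditive function vanishing at $0$. A nonzero topological group is {\em topologically simple} if it has no proper nonzero closed subgroup. Equivalently, the cyclic subgroup $\hull{x}$ is dense for each $x\ne0$.

The {\em dual} $G^\wedge$ of a topological group $G$ is the group of {\em characters}, i.e., continuous homomorphisms $G\to\T$, with the compact-open topology. The group $G$ is {\em reflexive} if the evaluation map $\alpha_G:G\to G^{\wedge\wedge}$ is a topological isomorphism. It is {\em strongly reflexive} if all closed subgroups and all Hausdorff quotients of $G$ and of $G^\wedge$ are reflexive. A subgroup is {\em dually closed} if it is an intersection of kernels of characters. The {\em weak topology} of $G$ is the initial topology of its characters. We say that $G$ {\em respects compactness} if its weakly compact subsets are compact; Glicksberg's theorem says that LCA groups do.

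A subset of $G$ is {\em quasi-convex} if it is an intersection of sets $\chi^{-1}(\T_+)$ with $\chi\in G^\wedge$. The group is {\em locally quasi-convex} if it has a base of quasi-convex neighborhoods of $0$. For a neighborhood $U$ of $0$ let $(1/n)U=\{x:x,2x,\dots,nx\in U\}$. If these sets form a base at $0$ for some symmetric $U$, then $G$ is {\em uniformly free from small subgroups} (UFSS). The group $(G,\tau)$ is {\em $U$-locally minimal} if $\tau$ is the only Hausdorff group topology $\sigma\le\tau$ for which $U$ is a neighborhood of $0$. It is {\em locally minimal} if this holds for some $U$, and then it holds for all smaller neighborhoods. LCA groups and UFSS groups are locally minimal \cite{LM1}.

We shall use the following known results. Item (B) is all that we need about nuclear groups and Schwartz groups.

\begin{facts}\label{facts}\leavevmode
\begin{itemize}
\item[(A)] If $G$ is metrizable and locally quasi-convex, then $\alpha_G$ is a topological embedding. A reflexive group is locally quasi-convex and has a reflexive dual. The characters of a locally quasi-convex group separate points {\rm(\cite{Diss,Ban})}.
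\item[(B)] Nuclear groups respect compactness {\rm(\cite{BMP})}, and so do locally quasi-convex Schwartz groups {\rm(\cite{AuG})}.
\item[(C)] A locally minimal abelian group has a neighborhood of $0$ such that every closed subgroup contained in it is minimal {\rm(see \cite[Proposition 5.4(a)]{LM2})}.
\item[(D)] If a dense subgroup of a locally minimal group meets every nonzero closed subgroup nontrivially, then it is locally minimal {\rm(a special case of \cite[Theorem 3.5]{LM2})}.
\item[(E)] For every $d\in\N$ there is $D\in\N$ such that every real normed space of dimension at least $D$ contains vectors $v_1,\dots,v_d$ with
$2|c|_2\le\|\sum_j c_jv_j\|\le 3|c|_2$ for all $c\in\R^d$, where $|\cdot|_2$ is the Euclidean norm {\rm(Dvoretzky \cite{Dv})}.
\end{itemize}
\end{facts}

\begin{lemma}\label{lip}
Let $\nu$ be a seminorm on a group $G$, let $\eps>0$, and let $\chi:G\to\T$ be a homomorphism which maps $\{\nu\le\eps\}$ into $\T_+$. Then $\|\chi(x)\|\le\nu(x)/(2\eps)$ for all $x\in G$.
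\end{lemma}

\begin{proof}
This is clear if $\nu(x)>\eps$, and follows from (\ref{arc}) if $\nu(x)=0$. Otherwise apply (\ref{arc}) to $\chi(x)$ with $n=\lfloor\eps/\nu(x)\rfloor\ge\eps/(2\nu(x))$.
\end{proof}

\section{A strongly reflexive Polish group need not be nuclear}\label{SR}

\subsection{Two lemmas on the circle}

\begin{lemma}\label{interp}
Let $d_1,d_2,\ldots\in\N$ satisfy $d_{j+1}\ge2d_j$, and let $z_0,z_1,\ldots\in\T$. Then there is $x\in\T$ with $\|x-z_0\|\le1/d_1$ and $\|d_jx-z_j\|\le d_j/d_{j+1}$ for all $j\in\N$.
\end{lemma}

\begin{proof}
Put $y_0=z_0$ and choose successively $y_j\in\T$ with $d_jy_j=z_j$ and $\|y_j-y_{j-1}\|\le1/(2d_j)$. The limit $x$ of $(y_j)$ satisfies $\|x-y_j\|\le1/d_{j+1}$ for all $j\ge0$.
\end{proof}

\begin{lemma}\label{steer}
Let $q$ be a prime and let $R\subseteq\{1,\dots,N\}$ meet every residue class modulo $q$. If $x,y\in\T$ and $q\|x\|>1/2$, then some $a\in R$ satisfies
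$$\|ax-y\|\le\big(N\|qx\|+\|qy\|\big)/q .$$
\end{lemma}

\begin{proof}
Write $x=r/q+u$ and $y=s/q+v$ modulo $1$, with $r,s\in\Z$, $|u|=\|qx\|/q$ and $|v|=\|qy\|/q$. Since $|u|\le1/(2q)<\|x\|$, the prime $q$ does not divide $r$. Choose $a\in R$ with $ar\equiv s\pmod q$. Then $ax-y=au-v$ modulo $1$.
\end{proof}

\subsection{The group and its closed subgroups}\label{param}

We first fix a sparse set of multipliers. Choose integers $c_0=1$, $c_1\ge3$, $c_2,\dots$ such that
\begin{itemize}
\item[(M1)] $c_{n+1}\ge c_n^{\,n+1}$ for all $n$;
\item[(M2)] each residue class modulo each prime contains $c_n$ for infinitely many $n$.
\end{itemize}
This is possible because there are countably many such classes and each is unbounded. Let $M=\{c_n:n\in\N_0\}$.

Next we choose alternately primes $q_j$ and integers $N_j$, starting with $q_1=3$. Given $q_j$, take $N_j\ge q_j$ so large that
$$M_j=M\cap\{1,\dots,N_j\}$$
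meets every residue class modulo $q_j$. Then take a prime $q_{j+1}\ge N_j^{\,j+1}$. The sequence $(N_j)$ is strictly increasing, and $q_j/q_{j+1}\le N_j^{-j}$. Lemma \ref{interp}, with $z_0=1/2$ and all other $z_j=0$, gives an element $\theta\in\T$ such that
\begin{equation}\label{theta}
\theta\ne0\quad\mbox{and}\quad\|q_j\theta\|\le N_j^{-j}\quad\mbox{for all }j\in\N .
\end{equation}

\begin{definition}\label{defG}
For $j\in\N$ and $k\in\N_0$ put
$$
S_{j,k}=\begin{cases}\{1,2,\dots,N_j^k\}&\mbox{if $j$ is even,}\\
\{m_1\cdots m_k: m_1,\dots,m_k\in M_j\}&\mbox{if $j$ is odd,}\end{cases}
$$
so that $S_{j,0}=\{1\}$. Define seminorms on $\T$ by
$$
p_{j,k}(x)=\max_{m\in S_{j,k}}\|mq_jx\|,\qquad T_{i,k}(x)=\sup_{j\ge i}p_{j,k}(x),\qquad
\nu_k(x)=\max\{\|x\|,T_{1,k}(x)\}.
$$
They increase with $k$, because $1\in M_j$. For the rest of this section,
$$G=\{x\in\T:\ \lim_{j\to\infty}p_{j,k}(x)=0\ \mbox{ for every }k\in\N_0\},$$
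with the group topology generated by $\nu_0\le\nu_1\le\cdots$.
\end{definition}

The even indices force each element of $G$ to lie very close to a fraction with denominator $q_j$, which makes Lemma \ref{steer} effective. The odd indices leave room for a weakly null sequence.

\begin{lemma}\label{basic}
Let $k\in\N_0$.
\begin{itemize}
\item[(a)] $\nu_k(x)\le\max\{N_{i-1}^{k+1}\|x\|,\,T_{i,k}(x)\}$ for all $x\in\T$ and $i\ge2$.
\item[(b)] $T_{i,k}(mx)\le T_{i,k+1}(x)$ for all $x\in\T$ and $m\in M_i$.
\item[(c)] Let $B\subseteq G$ be compact. Then, uniformly for $y\in B$, we have $T_{i,k}(y)\to0$ as $i\to\infty$, and $N_i^k\|q_iy\|\to0$ as $i\to\infty$ through even values.
\item[(d)] $G$ is complete, metrizable and locally quasi-convex, and $\theta\in G$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $j<i$ and $m\in S_{j,k}$ we have $mq_j\le N_j^{k+1}\le N_{i-1}^{k+1}$.

(b) For $j\ge i$ we have $m\in M_j$, hence $mS_{j,k}\subseteq S_{j,k+1}$.

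(c) The seminorms $T_{i,k}$ tend to $0$ pointwise on $G$ and are dominated by the continuous seminorm $\nu_k$. So they tend to $0$ uniformly on $B$. In particular, for all large even $i$ and all $y\in B$ we have $p_{i,k+1}(y)\le1/4$. Then $\|q_iy\|\le N_i^{-k-1}$ by (\ref{arc}).

(d) Metrizability is clear. A Cauchy sequence $(x_n)$ in $G$ converges in $\T$ to some $x$. Each $\nu_k$ is lower semicontinuous on $\T$, so $\nu_k(x-x_n)\to0$. Since $\limsup_jp_{j,k}(x)\le\nu_k(x-x_n)$ for all $n$, we get $x\in G$.

The inclusion $\iota:G\to\T$ is a character. By (\ref{arc}), the ball $\{\nu_k\le1/(4n)\}$ is the intersection of the preimages of $\T_+$ under the characters $l\iota$ and $lmq_j\iota$, where $1\le l\le n$, $j\in\N$ and $m\in S_{j,k}$. So it is quasi-convex. Finally, $p_{j,k}(\theta)\le N_j^{k-j}$ by (\ref{theta}).
\end{proof}

\begin{proposition}\label{approx}
Let $0\ne x\in G$ and let $B\subseteq G$ be compact. For all large even $i$, every $y\in B$ can be written as $y=a_i(y)x+t_i(y)$ with $a_i(y)\in M_i$, in such a way that for every $k$
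$$\sup_{y\in B}\ \max_{m\in M_i}\ \nu_k\big(m\,t_i(y)\big)\longrightarrow0\qquad(i\to\infty,\ i\mbox{ even}).$$
In particular, $G$ is topologically simple and Polish.
\end{proposition}

\begin{proof}
Let $i$ be even with $q_i\|x\|>1/2$. Lemma \ref{steer} gives $a_i(y)\in M_i$ such that $t_i(y)=y-a_i(y)x$ satisfies $\|t_i(y)\|\le N_i(\|q_ix\|+\|q_iy\|)$. For $m\in M_i$, items (a) and (b) of Lemma \ref{basic} yield
$$\nu_k\big(m\,t_i(y)\big)\le\max\Big\{N_i^{k+3}\big(\|q_ix\|+\|q_iy\|\big),\ T_{i,k+1}(y)+T_{i,k+2}(x)\Big\}.$$
By Lemma \ref{basic}(c) the right side tends to $0$ uniformly for $y\in B$.

Taking $B=\{y\}$ and $m=1$ shows that $\hull{x}$ is dense. So $G$ is topologically simple and separable.
\end{proof}

\subsection{The dual group}

\begin{proposition}\label{dualsimple}
The group $G^\wedge$ is topologically simple.
\end{proposition}

\begin{proof}
The group $G^\wedge$ is nonzero, as it contains $\iota$. Let $\chi,\psi\in G^\wedge$ with $\chi\ne0$. We find multiples of $\chi$ which converge to $\psi$.

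By Lemma \ref{lip} there are $k$ and $C$ such that $\|\chi(y)\|$ and $\|\psi(y)\|$ are at most $C\nu_k(y)$ for all $y\in G$. Let $i\ge k+2$. For $j\ge i$, (\ref{theta}) gives
$$p_{j,k}(q_i\theta)\le q_iN_j^{k-j}\le N_j^{k+1-j}\le N_i^{k+1-i}.$$
Also $\|q_i\theta\|\le N_i^{-i}$, so $\nu_k(q_i\theta)\le N_i^{k+1-i}$ by Lemma \ref{basic}(a). Therefore
$$\|q_i\chi(\theta)\|\le CN_i^{k+1-i}\quad\mbox{and}\quad\|q_i\psi(\theta)\|\le CN_i^{k+1-i}.$$
Since $\hull\theta$ is dense in $G$, we have $\chi(\theta)\neq0$. So for large $i$, Lemma \ref{steer} applies to the points $\chi(\theta)$ and $\psi(\theta)$. It gives $m_i\in M_i$ such that the character $\phi_i=m_i\chi-\psi$ satisfies $\|\phi_i(\theta)\|\le2CN_i^{k+2-i}$.

Let $B\subseteq G$ be compact, and apply Proposition \ref{approx} with $x=\theta$. For $y\in B$ and large even $i$,
$$\phi_i(y)=a_i(y)\phi_i(\theta)+\chi\big(m_it_i(y)\big)-\psi\big(t_i(y)\big),$$
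and hence
$$\|\phi_i(y)\|\le2CN_i^{k+3-i}+C\nu_k\big(m_it_i(y)\big)+C\nu_k\big(t_i(y)\big).$$
This tends to $0$ uniformly on $B$. Thus $m_i\chi\to\psi$ in $G^\wedge$ along the even indices.
\end{proof}

\begin{proposition}\label{refl}
The group $G$ is reflexive.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(d) and Facts \ref{facts}(A), it suffices to show that $\alpha_G$ is onto. Let $\xi\in G^{\wedge\wedge}$ and put $x=\xi(\iota)\in\T$.

Fix $k$. By Lemma \ref{basic}(c), every neighborhood of $0$ in $G^\wedge$ contains the set $\{mq_j\iota:m\in S_{j,k}\}$ for all large $j$. As $\xi$ is continuous,
$$p_{j,k}(x)=\max_{m\in S_{j,k}}\|\xi(mq_j\iota)\|\longrightarrow0 .$$
Hence $x\in G$. The continuous homomorphisms $\xi$ and $\alpha_G(x)$ agree on $\hull\iota$, which is dense in $G^\wedge$ by Proposition \ref{dualsimple}. So $\xi=\alpha_G(x)$.
\end{proof}

\subsection{A weakly null sequence}

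The sparseness of $M$ enters through the next lemma.

\begin{lemma}\label{z}
There is $0\ne z\in\T$ such that $\|mc_nz\|\le1/c_{n-1}$ whenever $n>k\ge0$ and $m$ is a product of $k$ elements of $M$.
\end{lemma}

\begin{proof}
Consider the sequence $c_1,\ c_2,c_2^2,\ c_3,c_3^2,c_3^3,\dots$. By (M1), the term after $c_l^a$ is at least $c_l^{a+1}$. Lemma \ref{interp}, with $z_0=1/2$ and all other $z_j=0$, gives $z\ne0$ such that $\|c_l^az\|\le1/c_l$ for $1\le a\le l$.

Given $m$ and $n$, let $c_l$ be the largest of the $k+1$ factors of $mc_n$. Then $l\ge n\ge k+1$, and $mc_n=c_l^am'$ with $1\le a\le k+1\le l$ and $m'\le c_{l-1}^k$. Consequently
$\|mc_nz\|\le c_{l-1}^k/c_l\le c_{l-1}^{k-l}\le1/c_{n-1}$.
\end{proof}

\begin{proposition}\label{weak}
There is a sequence in $G$ which tends to $0$ weakly but not in the topology of $G$.
\end{proposition}

\begin{proof}
Let $z$ be as in Lemma \ref{z}. For each odd $j$, Lemma \ref{interp} applied to $q_j,q_{j+1},\dots$ gives $x_j\in\T$ with
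$$\|x_j\|\le1/q_j,\qquad\|q_jx_j-z\|\le N_j^{-j},\qquad\|q_lx_j\|\le N_l^{-l}\ \mbox{ for }l>j .$$
The last inequality shows that $x_j\in G$. Since $\nu_0(x_j)\ge\|z\|-N_j^{-j}$, the sequence $(x_j)$ does not tend to $0$ in $G$.

\smallskip
(i) {\em Let $\eps>0$ and $n>k$ satisfy $1/c_{n-1}<\eps$. Then there is $i$ such that $\nu_k(c_n\sum_{j\in J}x_j)\le\eps$ for every finite set $J$ of odd integers $\ge i$.}

Let $i\ge2$, let $J$ be such a set, and put $y=\sum_{j\in J}x_j$. Then $\|y\|\le2/q_i\le2N_{i-1}^{-i}$. Put $z_l=z$ for $l\in J$ and $z_l=0$ otherwise. For every $l$,
$$\|q_ly-z_l\|\le(l+2)N_l^{-l}.$$
Indeed, each index $j\le l$ contributes at most $N_l^{-l}$, and the indices $j>l$ together contribute at most $\sum_{j>l}q_l/q_j\le2N_l^{-l}$. If $l\in J$, then $l$ is odd, so the elements of $S_{l,k}$ are products of $k$ elements of $M$. Lemma \ref{z} therefore gives, for every $l$,
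$$p_{l,k}(c_ny)\le1/c_{n-1}+c_n(l+2)N_l^{k-l}.$$
By Lemma \ref{basic}(a),
$$\nu_k(c_ny)\le\max\Big\{2c_nN_{i-1}^{k+1-i},\ \ 1/c_{n-1}+c_n\sup_{l\ge i}\,(l+2)N_l^{k-l}\Big\}.$$
This bound does not depend on $J$, and it is less than $\eps$ for large $i$.

\smallskip
(ii) {\em For every $\chi\in G^\wedge$ we have $\chi(x_j)\to0$.}

Choose $k$ and $\eps$ such that $\chi$ maps $\{\nu_k\le\eps\}$ into $\T_+$. Let $w$ be a cluster point of $(\chi(x_j))$, and let $n$ and $i$ be as in (i). For every $r\in\N$, the point $rc_nw$ is a limit of values $\chi(c_n\sum_{j\in J}x_j)$ with $|J|=r$ and $\min J\ge i$. So $rc_nw\in\T_+$ for all $r$, and $c_nw=0$ by (\ref{arc}).

This holds for all large $n$. Hence $w$ has finite order, and a prime dividing this order would divide all but finitely many $c_n$. By (M2) there is no such prime, so $w=0$. As $\T$ is compact, (ii) follows.
\end{proof}

\begin{theorem}\label{main}
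The Polish abelian group $G$ of Definition \ref{defG} has the following properties:
\begin{itemize}
\item[(a)] $G$ and $G^\wedge$ are topologically simple;
\item[(b)] $G$ is strongly reflexive;
\item[(c)] $G$ does not respect compactness. In particular, $G$ is neither nuclear nor a Schwartz group.
\end{itemize}
\end{theorem}

\begin{proof}
(a) is contained in Propositions \ref{approx} and \ref{dualsimple}.

(b) By (a), the closed subgroups and Hausdorff quotients of $G$ and $G^\wedge$ are $\{0\}$, $G$ and $G^\wedge$. They are reflexive by Proposition \ref{refl} and Facts \ref{facts}(A).

(c) The sequence of Proposition \ref{weak}, together with $0$, is a weakly compact set. If it were compact, the Hausdorff weak topology would coincide on it with the topology of $G$, and the sequence would tend to $0$. Now apply Facts \ref{facts}(B).
\end{proof}

\begin{remark}
Some authors include in the definition of strong reflexivity that closed subgroups of $G$ and $G^\wedge$ are dually closed, that their characters extend, and that the canonical maps $(G/H)^\wedge\to H^\perp$ and $G^\wedge/H^\perp\to H^\wedge$ and their counterparts for $G^\wedge$ are topological isomorphisms. By reflexivity and (a), our group satisfies these requirements too.
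\end{remark}

\section{The local open mapping theorem does not imply local compactness}\label{LM}

\begin{definition}[see \cite{Quot}]\label{lomt}
A topological group $G$ {\em satisfies the local open mapping theorem} if it has a neighborhood $V$ of $0$ with the following property: a continuous surjective homomorphism $f:G\to H$ is open whenever $f(V)$ is a neighborhood of $0$ in $H$.
\end{definition}

For $V=G$ this is total minimality. For topologically simple groups it is equivalent to local minimality, because $f$ is then either injective or zero.

The following lemma provides locally minimal groups. The splitting (\ref{split}) in its proof is an analogue of the Brezis--Lieb lemma \cite{BL}.

\begin{lemma}\label{l1}
Let $\varphi_0,\varphi_1,\dots$ be continuous seminorms on $\T$ with $\varphi_0(x)=\|x\|$, and let $\nu=\sum_j\varphi_j$. Then $L=\{x\in\T:\nu(x)<\infty\}$, with the topology $\tau$ defined by $\nu$, is complete and $V$-locally minimal for $V=\{\nu\le1\}$.
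\end{lemma}

\begin{proof}
The function $\nu$ is lower semicontinuous on $\T$. A $\nu$-Cauchy sequence converges in $\T$, and hence also with respect to $\nu$. So $L$ is complete. Moreover, $V$ is closed in $\T$.

Suppose that $\sigma$ is a Hausdorff group topology on $L$, strictly coarser than $\tau$, in which $V$ is a neighborhood of $0$. There is $\eps>0$ such that every $\sigma$-neighborhood of $0$ meets $\{\nu>\eps\}$. Choose an ultrafilter $\mathcal F$ on $L$ which contains $\{\nu>\eps\}$ and converges to $0$ in $\sigma$. It contains $V$, so it converges in $\T$ to some $z\in V$. Put $\beta=\lim_{x,\mathcal F}\nu(x-z)\le 2$.

If $\beta=0$, then $\mathcal F$ converges to $z$ in $\tau$, hence in $\sigma$. This forces $z=0$ and $\beta\ge\eps$, which is absurd. So $\beta>0$.

For $y,u\in L$ we have
$$|\nu(y+u)-\nu(y)-\nu(u)|\le2\sum_j\min\{\varphi_j(y),\varphi_j(u)\}.$$
For fixed $y$ the right side tends to $0$ as $\|u\|\to0$, since $\sum_j\varphi_j(y)<\infty$ and each $\varphi_j$ is continuous on $\T$. Hence
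\begin{equation}\label{split}
\lim_{x,\mathcal F}\nu\big(y\pm(x-z)\big)=\nu(y)+\beta\qquad\mbox{for every }y\in L .
\end{equation}
Take an integer $r>1/\beta$ and a symmetric $\sigma$-neighborhood $W$ of $0$ whose $2r$-fold sum lies in $V$. Then $W\in\mathcal F$. Given $y\in L$, apply (\ref{split}) first with the plus sign and then, to the resulting element, with the minus sign. This gives $x,x'\in W$ with
$$\nu(y+x-x')=\nu\big(y+(x-z)-(x'-z)\big)\ge\nu(y)+\beta .$$
Starting from $y=0$ and repeating this $r$ times, we obtain an element $v\in V$ with $\nu(v)\ge r\beta>1$, a contradiction.
\end{proof}

Let $q_j$ and $\theta$ be as in Subsection \ref{param}. We only need that the $q_j$ are odd primes with $q_{j+1}\ge q_j^{\,j+1}$, that $\theta\ne0$, and that $\|q_j\theta\|\le q_j^{-j}$. Logarithms are natural.

\begin{theorem}\label{simpleLM}
Let
$$\nu(x)=\|x\|+\sum_{j=1}^\infty\|q_jx\|^{1/\log q_j},\qquad L=\{x\in\T:\nu(x)<\infty\}.$$
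With the topology defined by $\nu$, the group $L$ is Polish, locally minimal and topologically simple, and it is not locally compact.
\end{theorem}

\begin{proof}
Since $\log q_j>1$, the functions $\varphi_j(x)=\|q_jx\|^{1/\log q_j}$ are seminorms. By Lemma \ref{l1}, $L$ is complete and locally minimal. It contains $\theta$, because $\varphi_j(\theta)\le e^{-j}$.

Let $x,y\in L$ with $x\ne0$. For large $i$ we have $q_i\|x\|>1/2$ and $\varphi_i(x),\varphi_i(y)\le e^{-3}$, that is, $\|q_ix\|,\|q_iy\|\le q_i^{-3}$. Lemma \ref{steer} with $R=\{1,\dots,q_i\}$ gives $a_i\in R$ such that $t_i=a_ix-y$ satisfies $\|t_i\|\le2q_i^{-3}\le q_i^{-2}$. For $1\le j<i$ we have $\log q_i\ge i\log q_j$, so
$$\varphi_j(t_i)\le q_i^{-1/\log q_j}\le e^{-i}.$$
For $j\ge i$ we have $\varphi_j(a_ix)\le a_i^{1/\log q_j}\varphi_j(x)\le e\,\varphi_j(x)$. Thus
$$\nu(t_i)\le q_i^{-2}+ie^{-i}+\sum_{j\ge i}\big(e\,\varphi_j(x)+\varphi_j(y)\big)\longrightarrow0 .$$
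So $\hull x$ is dense, and $L$ is topologically simple and separable.

A locally compact group with a dense cyclic subgroup is compact or topologically isomorphic to $\Z$ \cite[(9.1)]{HR}. The discrete group $\Z$ is not topologically simple. If $L$ were compact, it would be a nonzero closed subgroup of $\T$, so it would contain a torsion element $x\ne0$. But then $\|q_jx\|$ is bounded away from $0$ for large $j$, so $\varphi_j(x)\to1$ and $x\notin L$. Hence $L$ is not locally compact.
\end{proof}

\begin{corollary}\label{hered}
There is a Polish abelian group which is not locally compact and all of whose subgroups satisfy the local open mapping theorem.
\end{corollary}

\begin{proof}
Every nonzero subgroup of $L$ is dense and topologically simple. It is locally minimal by Facts \ref{facts}(D).
\end{proof}

\section{Locally quasi-convex locally minimal groups}\label{LQC}

\subsection{Closed subgroups of uniform powers of the circle}

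For a set $K$, let $\T^K_u$ be the group $\T^K$ with the complete norm $|x|=\sup_{k\in K}\|x(k)\|$. Let $\pi:\ell^\infty(K)\to\T^K_u$ be reduction modulo $1$, defined on the real Banach space $\ell^\infty(K)$. Then $|\pi(v)|\le\|v\|_\infty$, with equality if $\|v\|_\infty\le1/2$. Every $x\in\T^K_u$ has a preimage $v$ with $\|v\|_\infty=|x|$.

Throughout this subsection, {\em $A$ is a closed subgroup of $\T^K_u$ which is not locally compact}. We first find in $A$ bounded pieces of Euclidean lattices.

\begin{lemma}\label{local}
Let $d\in\N$, let $\rho,\delta>0$ and let $F\subseteq A$ be finite. There is a homomorphism $\Psi:\Z^d\to A$ such that:
\begin{itemize}
\item[(a)] $|\Psi(c)|\le4\rho|c|_2$ for all $c\in\Z^d$;
\item[(b)] if $\rho|c|_2\le1/8$, then $|\Psi(c)|\ge\rho|c|_2$, and $|f+\Psi(c)|\ge|f|-\delta$ for all $f\in F$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\delta\le1$. Choose a finite $K_0\subseteq K$ such that each $f\in F$ satisfies $\|f(k)\|\ge|f|-\delta/2$ at some $k\in K_0$. Let $D$ be as in Facts \ref{facts}(E), and put $D'=D+{\rm card}\,K_0$ and $\eta=\rho\delta/(dD')$.

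Let $\Lambda=\pi^{-1}(A)$. The closed bounded set $\{v\in\Lambda:\|v\|_\infty\le\eta\}$ is mapped onto a neighborhood of $0$ in $A$, so it is not compact. Hence it contains $D'$ linearly independent vectors. Let $E$ be their linear span. Rounding coefficients shows that each point of $E$ is within $D'\eta=\rho\delta/d$ of $\Lambda$.

The vectors of $E$ vanishing on $K_0$ form a subspace of dimension at least $D$. Choose $v_1,\dots,v_d$ in it as in Facts \ref{facts}(E), and $u_j\in\Lambda$ with $\|u_j-\rho v_j\|_\infty\le\rho\delta/d$. For $c\in\Z^d$, the vector $u(c)=\sum_jc_ju_j$ is within $\delta\rho|c|_2$ of $\rho\sum_jc_jv_j$. Therefore
$$\rho|c|_2\le\|u(c)\|_\infty\le4\rho|c|_2,\qquad |u(c)(k)|\le\delta\rho|c|_2\quad\mbox{for }k\in K_0 .$$
Put $\Psi=\pi\circ u$. Then (a) holds. If $\rho|c|_2\le1/8$, then $\|u(c)\|_\infty\le1/2$, so $|\Psi(c)|=\|u(c)\|_\infty$. Evaluating on $K_0$ gives $|f+\Psi(c)|\ge|f|-\delta/2-\delta/8$.
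\end{proof}

Long multiples may wind around the circles and return close to $0$, so the lower bound above is only local. Completeness lets us make it global by adding a correction at every dyadic scale.

\begin{proposition}\label{embed}
Let $I$ be a countably infinite set, and let $d_b\in\N$ and $r_b>0$ for $b\in I$. There is a homomorphism $\Phi:\bigoplus_{b\in I}\Z^{d_b}\to A$ such that for all $c=(c_b)$
$$\frac14\min\Big\{\frac1{16},\ \max_b r_b|c_b|_2\Big\}\ \le\ |\Phi(c)|\ \le\ 8\sum_br_b|c_b|_2 .$$
\end{proposition}

\begin{proof}
Enumerate $I\times\N_0$ as $(b_n,k_n)_{n\in\N}$, in such a way that $(b,k)$ always precedes $(b,k+1)$. Put
$$\rho_n=2^{-k_n}r_{b_n},\qquad t_n(c)=\rho_n|c_{b_n}|_2,\qquad\delta_n=2^{-n-2}\min_{m\le n}\rho_m .$$
Then $\sum_nt_n(c)=2\sum_br_b|c_b|_2$, and $\sum_{n\ge m}\delta_n\le\rho_m/4$ for every $m$. Let
$$C_m=\{c:\ t_n(c)\le1/8\mbox{ for all }n\ge m\}.$$
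These sets increase with $m$. Each has a finite projection to every summand $\Z^{d_b}$, because $b=b_n$ for some $n\ge m$.

We define homomorphisms $\Phi_n$, each depending on finitely many summands. Let $\Phi_0=0$. Given $\Phi_{n-1}$, the set $F=\Phi_{n-1}(C_n)$ is finite. Take $\Psi_n$ from Lemma \ref{local} for $d_{b_n}$, $\rho_n$, $\delta_n$ and $F$, and put $\Phi_n(c)=\Phi_{n-1}(c)+\Psi_n(c_{b_n})$. Since $|\Psi_n(c_{b_n})|\le4t_n(c)$ and $A$ is complete, $\Phi(c)=\lim_n\Phi_n(c)$ exists. It defines a homomorphism satisfying the upper bound.

Let $c\ne0$ and $s=\min\{1/16,\max_br_b|c_b|_2\}$. Some $t_n(c)$ is at least $s$, and $t_n(c)\to0$. Let $m$ be the last index with $t_m(c)\ge s$. The pair $(b_m,k_m+1)$ comes later, so $t_m(c)<2s\le1/8$. Thus $c\in C_n$ for all $n\ge m$, and Lemma \ref{local}(b) gives
$$|\Phi_n(c)|\ge|\Phi_{n-1}(c)|-\delta_n\qquad(n\ge m).$$
Hence both $|\Phi_{m-1}(c)|$ and $|\Phi_m(c)|$ are at most $|\Phi(c)|+\rho_m/4$. It follows that
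$$t_m(c)\le|\Psi_m(c_{b_m})|\le|\Phi_m(c)|+|\Phi_{m-1}(c)|\le2|\Phi(c)|+\rho_m/2 .$$
As $c_{b_m}$ is a nonzero integer vector, $\rho_m\le t_m(c)$. So $|\Phi(c)|\ge t_m(c)/4\ge s/4$.
\end{proof}

\begin{proposition}\label{bad}\leavevmode
\begin{itemize}
\item[(a)] $A$ has a closed discrete subgroup which is not dually closed.
\item[(b)] $A$ has a Hausdorff quotient which is not locally minimal.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Apply Proposition \ref{embed} with $I=\N$, $d_b=b$ and $r_b=b^{-2}$. Let $y_{b,1},\dots,y_{b,b}$ be the images of the unit vectors of the $b$-th summand. The elements $b^2y_{b,j}$ freely generate a subgroup whose nonzero elements have norm at least $1/64$. Put $g=y_{1,1}$ and
$$H=\hull{g-b^2y_{b,j}:\ b\ge2,\ 1\le j\le b}.$$
Then $H$ is discrete, hence closed, and $g\notin H$.

Let $\chi\in A^\wedge$ vanish on $H$. By Lemma \ref{lip} there is $C$ with $\|\chi(x)\|\le C|x|$ for all $x\in A$. Fix $b\ge\max\{2,16C\}$ and put $\lambda_j=\|\chi(y_{b,j})\|$. Then $\lambda_j\le8Cb^{-2}$, so $\sum_j\lambda_j\le1/2$. For a suitable choice of signs we therefore have
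$$\sum_{j=1}^b\lambda_j=\Big\|\chi\Big(\sum_{j=1}^b\pm y_{b,j}\Big)\Big\|\le8Cb^{-3/2}.$$
Since $\chi(g)=b^2\chi(y_{b,j})$ for every $j$, we get $\|\chi(g)\|\le b^2\min_j\lambda_j\le8Cb^{-1/2}$. Letting $b\to\infty$ gives $\chi(g)=0$.

(b) Apply Proposition \ref{embed} with $I=\N\times\Z$, $d_{n,l}=1$ and $r_{n,l}=1/(16n)$. Let $y_{n,l}$ be the images of the generators, so that $|y_{n,l}|\le1/(2n)$. Put
$$H_0=\Big\{\Phi(c):\ \sum_{l\in\Z}l\,c_{n,l}=0\mbox{ for every }n\Big\},$$
and let $H$ be the closure of $H_0$. The topology of $A/H$ is given by the norm $|x+H|=\inf_{h\in H_0}|x+h|$.

Let $w_n=y_{n,1}+H$. Since $y_{n,l}-ly_{n,1}\in H_0$, we have $|lw_n|\le1/(2n)$ for all $l\in\Z$. If $l\ne0$, each element of $ly_{n,1}+H_0$ has the form $\Phi(c)$ with $c_{n,l'}\ne0$ for some $l'$. So $|lw_n|\ge1/(64n)$.

Thus every neighborhood of $0$ in $A/H$ contains a closed discrete infinite cyclic subgroup. The discrete group $\Z$ is not minimal, so $A/H$ is not locally minimal by Facts \ref{facts}(C).
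\end{proof}

\subsection{A characterization of locally compact abelian groups}

\begin{theorem}\label{charLCA}
For a complete locally quasi-convex group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is locally compact;
\item[(b)] $G$ satisfies the local open mapping theorem;
\item[(c)] every Hausdorff quotient of $G$ is locally minimal;
\item[(d)] $G$ is locally minimal and strongly reflexive;
\item[(e)] $G$ is locally minimal and its closed subgroups are dually closed.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): Let $V$ be a compact neighborhood of $0$, and let $f:G\to H$ be a continuous surjective homomorphism such that $f(V)$ is a neighborhood of $0$. Then $f$ maps the open $\sigma$-compact subgroup $\hull V$ onto the open locally compact subgroup $\hull{f(V)}$. So $f$ is open by the classical open mapping theorem \cite[(5.29)]{HR}.

(b)$\Rightarrow$(c): Let $V$ be as in Definition \ref{lomt} and let $N$ be a closed subgroup. Let $\sigma$ be a Hausdorff group topology on $G/N$, coarser than the quotient topology, in which the image of $V$ is a neighborhood of $0$. Then $G\to(G/N,\sigma)$ is open, so $\sigma$ is the quotient topology.

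(a)$\Rightarrow$(d) follows from Pontryagin duality. (d)$\Rightarrow$(e) holds because the characters of a reflexive quotient separate its points.

Finally, assume (c) or (e). Then $G$ is $U$-locally minimal for some quasi-convex neighborhood $U$. Let $K=\{\chi\in G^\wedge:\chi(U)\subseteq\T_+\}$, and consider the evaluation maps
$$j_1:G\to\T^K_u,\qquad j_2:G\to\T^{G^\wedge},$$
where the last group carries the compact product topology. By (\ref{arc}), $j_1$ maps $(1/n)U$ into the ball of radius $1/(4n)$, so it is continuous. By quasi-convexity, $U=\{x:|j_1(x)|\le1/4\}$. The map $j_2$ is continuous and injective. Local minimality now shows that $(j_1,j_2)$ is a topological embedding. Its image is closed, since $G$ is complete.

The projection along a compact factor is a perfect map. Hence $j_1$ is a perfect map onto a closed subgroup $A$ of $\T^K_u$. In particular $A$ is a Hausdorff quotient of $G$. Under (c), all Hausdorff quotients of $A$ are locally minimal. Under (e), all closed subgroups of $A$ are dually closed. In both cases $A$ is locally compact, by Proposition \ref{bad}. Since $j_1$ is perfect, $G$ is locally compact.
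\end{proof}

Reflexive groups are locally quasi-convex, and LCA groups are complete and reflexive. So we obtain:

\begin{corollary}
A topological abelian group is locally compact if and only if it is complete, locally minimal and strongly reflexive.
\end{corollary}

\begin{remark}
(a) Local quasi-convexity cannot be omitted in Theorem \ref{charLCA}. The group $L$ of Theorem \ref{simpleLM} satisfies (b) and (c). It also satisfies (e), because the inclusion $L\to\T$ is an injective character.

(b) Without completeness, conditions (b), (c) and (e) do not even imply local precompactness. The group of null sequences in $\T^\N_u$ is complete, divisible, locally quasi-convex and UFSS, and it is not locally compact. By \cite{Rol} it has a dense cyclic subgroup $C$. Divisibility shows that $nC$ is dense for every $n\in\N$. So $C$ is topologically simple, locally quasi-convex and locally minimal.
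\end{remark}

\section{Open questions}

Products of nuclear groups are nuclear, so the following question did not arise for the Polish examples available before.

\begin{question}
Is the product of two strongly reflexive Polish groups strongly reflexive? Is the square of the group of Theorem \ref{main} strongly reflexive?
\end{question}

Both of our examples map continuously and injectively onto proper subgroups of $\T$, so they are totally disconnected.

\begin{question}
Is every connected strongly reflexive Polish group nuclear?
\end{question}

A group is {\em almost minimal} if it has a closed minimal subgroup with UFSS quotient. By \cite[Corollary 6.14]{LM2}, this class contains the complete locally quasi-convex locally minimal groups. Our proof of Lemma \ref{local} depends on characters and does not extend to it.

\begin{question}
Let $G$ be a complete almost minimal abelian group all of whose Hausdorff quotients are locally minimal. Must $G$ be locally compact?
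\end{question}

\end{document}
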